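\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\alt}{alt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Isospectral groups]{Groups in which the subgroup zeta function is that of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finitely generated groups are isospectral if, for every $n$, they have the same number of subgroups of index $n$. We prove that a non-abelian free group of finite rank is isospectral to continuously many finitely generated residually finite groups with pairwise non-commensurable profinite completions. The same holds for groups of deficiency at least two, for non-abelian right-angled Artin groups and for $\Z\wr\Z$. The last case shows that the subgroup zeta function does not determine whether a profinite group is prosoluble. We also construct groups in which the number of subgroups of index $n$ is prescribed up to an error of $n/2$.
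\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, abstract or profinite, and write $a_n(G)$ for the number of its (open) subgroups of index $n$. These numbers are the coefficients of the subgroup zeta function, the formal Dirichlet series
$$\zeta_G(s)=\sum_{n\ge 1}\frac{a_n(G)}{n^s}.$$
Two groups with the same subgroup zeta function are called \emph{isospectral}. An abstract group $G$ is isospectral to its profinite completion $\widehat G$, so $\zeta_G(s)$ can at best determine $\widehat G$. The problem of what isospectral groups must have in common is one of the topics in the list of open problems that closes the book of Lubotzky and Segal \cite{LS}.

Several coincidences are known. The group $\Z^2$ is isospectral to the Klein bottle group \cite{dSMS}, and Mednykh's formulae show that an orientable and a non-orientable closed surface of the same Euler characteristic have isospectral fundamental groups (see \cite[Chapter 14]{LS}). There are examples among Baumslag--Solitar groups (see \cite{button}). Ilani \cite{ilani} found an infinite family of isospectral pro-$p$ groups, and Snopce \cite{snopce} found uncountably many that are pairwise non-commensurable. In all these cases the groups involved are close relatives of one another.

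There are also results in the other direction. A free product of cyclic groups is determined, among such products, by its subgroup growth \cite[Theorem 6]{MSP}. Let $F_d$ be the free group of rank $d$. If a $d$-generated profinite group $G$ is isospectral to $F_d$, then the kernel of an epimorphism $\widehat F_d\to G$ lies in every open subgroup, so $G\cong\widehat F_d$. By P.~Hall's criterion, $\zeta_G(s)$ determines whether a finite group $G$ is soluble. Moreover the probabilistic zeta function, a related Dirichlet series, determines whether a finitely generated profinite group is prosoluble \cite{DLsol}. This suggests two basic cases of the problem.
\begin{enumerate}[(A)]
\item If a finitely generated group is isospectral to $F_d$, is its profinite completion free?
\item If a finitely generated profinite group is isospectral to a prosoluble group, is it prosoluble?
\end{enumerate}

We know of no earlier answer to either question, and we show that both answers are negative. Let $\mathcal X$ be the class of the groups $B\times\Lambda$ such that
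\begin{itemize}
\item $B$ is virtually cyclic and has infinite abelianization;
\item $\Lambda$ is finitely generated and residually finite, and $\widehat\Lambda$ is a Cartesian product of non-abelian finite simple groups, among which are all alternating groups of large enough degree.
\end{itemize}

\begin{thm}\label{th:free}
Let $\Gamma$ be a finitely presented group of deficiency at least $2$, or a non-abelian right-angled Artin group. Then $\Gamma$ is isospectral to $2^{\aleph_0}$ groups in $\mathcal X$ with pairwise non-commensurable profinite completions. If $\Gamma$ is $d$-generated, these completions can be taken to be $(d+1)$-generated.
\end{thm}

This applies to $F_d$ for $d\ge2$, in which case the bound $d+1$ is best possible by the remark above, and to the fundamental groups of closed hyperbolic surfaces. The groups in $\mathcal X$ are very different from these. Their centre is infinite. An open subgroup of their profinite completion is the direct product of a virtually procyclic group and a perfect group, so none of their finite index subgroups maps onto $\Z^2$.

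\begin{thm}\label{th:wreath}
The metabelian group $\Z\wr\Z$ is isospectral to $2^{\aleph_0}$ groups in $\mathcal X$ with pairwise non-commensurable profinite completions. In particular, the subgroup zeta function does not determine whether a finitely generated residually finite group is soluble, nor whether a finitely generated profinite group is prosoluble.
\end{thm}

The method also applies to sequences that are not known beforehand to come from a group. Pyber \cite{pyber} used products of alternating groups to realize essentially every subgroup growth type between $n^{\log n}$ and $n^n$. A growth type fixes the logarithm of the number of subgroups only up to a constant factor. In a slightly narrower range we can fix the number itself. All logarithms in this paper are to base $2$.

\begin{thm}\label{th:growth}
Let $g:[2,\infty)\to(0,\infty)$ be a function such that $g(x)=O(x)$ and $g(x)/(\log x)^3$ is nondecreasing and unbounded. Then there is a group $\Delta\in\mathcal X$ such that, for all large $n$,
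$$|a_n(\Delta)-n^{g(n)}|\le n/2.$$
\end{thm}

An error of this order is unavoidable in general, since $a_p(G)$ is congruent to $0$ or $1$ modulo $p$ for every prime $p$ and every finitely generated group $G$.

The idea of the proofs is due to Detomi and Lucchini \cite{DL}, who used it to remove the negative coefficients of a probabilistic zeta function. A direct factor $A_n$ changes the $n$-th coefficient by $n$ and leaves the earlier ones alone, and a finitely generated group has room for $(n!)^c$ such factors. So the coefficients can be corrected one at a time, provided that each correction is a multiple of $n$ and that the effect of the earlier corrections stays under control. In \cite{DL} divisibility by $n$ comes from working with perfect groups. Here it comes from a quotient $\Z$, through a theorem of Solomon \cite{solomon} in the form given by Gordon and Rodriguez-Villegas \cite{GRV}. Since we have to reach a given value, and corrections can only add subgroups, we must also show that the earlier factors never produce too many. This is the main estimate. A theorem of Kassabov and Nikolov \cite{KN} then turns the resulting profinite group into an abstract one.

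We do not know whether (A) has a negative answer for finitely presented groups, or whether (B) has one for groups of polynomial subgroup growth.

\section{Preliminaries}

If $G$ is $d$-generated, then its subgroups of index $k$ are $dk$-generated, and
\begin{equation}\label{eq:trivial}
a_n(G)\le n\,(n!)^{d-1}\le n^{dn}.
\end{equation}
A subgroup $K$ of index $n$ in any group is contained in at most $n^{\log n}$ subgroups, because each of them is generated by $K$ and at most $\log n$ elements of a fixed transversal.

Given a sequence of integers $(a_n)_{n\ge1}$, define rational numbers $h_n$ by
\begin{equation}\label{eq:hall}
h_0=1,\qquad nh_n=a_n+\sum_{k=1}^{n-1}a_kh_{n-k}.
\end{equation}
We say that $(a_n)$ is \emph{admissible} if every $h_n$ is an integer. If $h_1,\dots,h_{n-1}$ are integers, then $h_n$ is an integer exactly when $a_n$ belongs to a certain residue class modulo $n$, which depends only on $a_1,\dots,a_{n-1}$.

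\begin{thm}\cite[Section 3]{GRV}\label{th:GRV}
If $G$ is a finitely generated group with infinite abelianization and $X$ is a finite group, then $|X|$ divides $|\Hom(G,X)|$.
\end{thm}

For $a_n=a_n(G)$, formula \eqref{eq:hall} is the classical recursion satisfied by $h_n=|\Hom(G,\Sym(n))|/n!$ (see \cite[Section 1.1]{LS} or \cite[Section 5]{GRV}). This gives the following.

\begin{lemma}\label{lem:cong}
Let $G$ be a finitely generated group with infinite abelianization. Then $(a_n(G))$ is admissible. If $(a_n)$ is admissible and $a_k=a_k(G)$ for all $k<n$, then $a_n\equiv a_n(G)\pmod n$.
\end{lemma}

The \emph{degree} $\deg S$ of a non-abelian finite simple group $S$ is the least index of a proper subgroup. No prime divisor of $|S|$ exceeds $\deg S$. Let $\mathcal S$ consist of the groups $A_m$ with $m\ge10$ and the groups $\SL_r(2)$ with $r\ge6$ even. We have $\deg A_m=m$ and $\deg\SL_r(2)=2^r-1$ \cite[Theorem 5.2.2]{KL}; the latter number is composite, being a multiple of $3$. Clearly $|S|\ge(\deg S)^2$ for $S\in\mathcal S$. The linear groups will only serve to tell our examples apart.

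\begin{thm}\cite[Theorem 5.2A]{DM}\label{th:DM}
Let $m\ge10$ and $1\le u\le m/4$. A subgroup of $A_m$ of index less than $\binom mu$ contains the pointwise stabilizer of a set of fewer than $u$ points.
\end{thm}

In particular, for $m\ge10$ the only proper subgroups of $A_m$ of index less than $\binom m2$ are the $m$ point stabilizers.

\begin{thm}\cite[Section 1]{KN}\label{th:KN}
Let $S_1,S_2,\dots$ be pairwise non-isomorphic non-abelian finite simple groups such that, for every $m$, all but finitely many of them contain a copy of $A_m$. If $1\le f_i<|S_i|^c$ for a constant $c$, then $\prod_iS_i^{f_i}$ is the profinite completion of a finitely generated residually finite group.
\end{thm}

Any infinite subfamily of $\mathcal S$ satisfies the first hypothesis, since $A_r\le\SL_r(2)$.

\begin{lemma}\label{lem:dial}
Let $G$ be finitely generated and let $S\in\mathcal S$ have degree $n$. Then $a_k(G\times S)=a_k(G)$ for $k<n$, and $a_n(G\times S)=a_n(G)+a_n(S)$.
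\end{lemma}
\begin{proof}
Let $H\le G\times S$ have index at most $n$, with $S\not\le H$. Then $H\cap S$ has index exactly $n$ in $S$, so it is maximal and self-normalizing, and $H$ projects onto $G$. The projection of $H$ to $S$ normalizes $H\cap S$, hence $H=G\times(H\cap S)$.
\end{proof}

\section{Products of alternating groups}

We first count the subgroups of given index in a product of members of $\mathcal S$. Estimates of this kind go back to \cite{LPS} and \cite{pyber}; crude ones are enough here. If $T=S_1\times\dots\times S_t$ with $S_i\in\mathcal S$, the \emph{support} of $L\le T$ is the set of the factors $S_i$ that are not contained in $L$. The subgroup $L$ is determined by its support and by its intersection with the product of the factors in the support.

\begin{lemma}\label{lem:support}
The product of the degrees of the factors in the support of $L$ is at most $|T:L|$.
\end{lemma}
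\begin{proof}
We may assume that $L$ contains no $S_i$. Write $T=U\times V$, where $U$ is the product of the factors onto which $L$ projects surjectively, and let $L_U$, $L_V$ be the projections of $L$. Then $|T:L|=|U:L\cap U|\,|V:L_V|$, and $|V:L_V|$ is at least the product of the degrees of the factors of $V$.

By Scott's lemma \cite[p.~328]{scott}, $L_U$ is a direct product of full diagonal subgroups of disjoint subproducts of $U$. Being normal in $L_U$, the subgroup $L\cap U$ is the product of some of these diagonal subgroups. Each of those involves at least two factors, because $L$ contains no $S_i$. Therefore $|U:L\cap U|\ge|U|^{1/2}$, and this is at least the product of the degrees of the factors of $U$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $n\ge2$. If $\prod_i\deg S_i\le n$, then $T$ has at most $2^{66(\log n)^4}$ subgroups of index at most $n$.
\end{lemma}
\begin{proof}
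Put $u=\lfloor\log n\rfloor+1\le2\log n$, and let $|T:L|\le n$, so that $|S_i:L\cap S_i|\le n$ for every $i$. If $S_i=A_m$ with $m\ge4u$, then $\binom mu\ge 2^u>n$, and by Theorem \ref{th:DM} $L$ contains the pointwise stabilizer $K_i$ of some $u$ points. Both $|S_i:K_i|$ and the number of choices for $K_i$ are at most $m^u$. For the other factors put $K_i=1$. These satisfy $|S_i|\le(\deg S_i)^{4u}$: either $S_i=A_m$ with $m<4u$, or $S_i=\SL_r(2)$ with $r\le u$.

Thus $L$ contains $K=\prod_iK_i$, there are at most $n^u\le 2^{2(\log n)^2}$ choices for $K$, and $|T:K|\le n^{4u}\le2^{8(\log n)^2}$. Each $K$ lies in at most $2^{64(\log n)^4}$ subgroups.
\end{proof}

From now on $B$ is a virtually cyclic group with infinite abelianization and $N\ge10$ is an integer. Let $d_k$ be the least integer such that all subgroups of index $k$ in $B$ are $d_k$-generated. Set $w(k,l)=1$ if $l$ is prime and $w(k,l)=l^{d_k}$ otherwise. For $n>N$ define
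$$W_n=\max\{a_k(B)\,w(k,l)\mid kl=n,\ l>N\}\ge1.$$

\begin{prop}\label{prop:error}
Let $n>N$ and $G=B\times T$, where $T$ is a finite direct product of members of $\mathcal S$ of degree strictly between $N$ and $n$. Assume that $A_m$ occurs $f(m)$ times in $T$, and that $\SL_r(2)$ occurs at most once, and only if $2^r-1>2N$. Let $\gamma\ge0$ satisfy $f(m)\le m^\gamma$ for $N<m\le2\sqrt n$. Then
$$0\le a_n(G)-a_n(B)\le\sum_{\substack{km=n\\k\ge2,\ m>2\sqrt n}}mf(m)\,a_k(G)\;+\;2^{68(\log n)^4}n^\gamma W_n.$$
If $n$ is prime or $n\le2N$, then $a_n(G)=a_n(B)$.
\end{prop}
\begin{proof}
We have to count the subgroups $H$ of index $n$ in $G$ that do not contain $T$. Let $L=H\cap T$, let $K$ be the projection of $H$ to $B$, and put $l=|T:L|$ and $k=|B:K|$. Then $kl=n$ and $l>N$. If $n$ were prime, then $n=l$ would divide $|T|$, whose prime divisors are less than $n$. So in this case there is no such $H$.

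Suppose first that the support of $L$ contains a factor $S=A_m$ with $m>2\sqrt n$. Since $|S:H\cap S|\le n<\binom m2$, the subgroup $H\cap S$ is a point stabilizer. It is self-normalizing, so it equals the projection of $H$ to $S$. Hence $H=(H\cap S)\times H_0$, where $H_0$ is a subgroup of index $n/m\ge2$ in the product of $B$ and the remaining factors. For given $m$ there are at most $mf(m)\,a_{n/m}(G)$ such subgroups, which accounts for the sum.

If $n\le2N$, then every factor of $T$ is an $A_m$ with $m>N\ge2\sqrt n$. So we are in the case just considered, and $m\le n/2\le N$, a contradiction. This proves the last assertion.

Now suppose that the support contains no $A_m$ with $m>2\sqrt n$. By Lemma \ref{lem:support} it has at most $\log n$ members, and their degrees $m_1,\dots,m_t$ have product at most $n$. The degrees can be chosen in at most $n^{\log n}$ ways, and then the factors in at most $\prod_i(m_i^\gamma+1)\le n^{\gamma+1}$ ways. By Lemma \ref{lem:count} there are at most $2^{68(\log n)^4}n^\gamma$ possibilities for $L$.

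Fix $L$, and so $l$ and $k$. There are $a_k(B)$ choices for $K$. Then $H/L$ is the graph of a homomorphism $K\to N_T(L)/L$, and there are at most $l^{d_k}$ of these. If $l$ is prime there is only one, since $L$ is then maximal and not normal in the perfect group $T$. Thus each $L$ comes from at most $W_n$ subgroups $H$.
\end{proof}

We can now carry out the construction.

\begin{prop}\label{prop:main}
Let $(a_n)$ be an admissible sequence with $a_n\le n^{Cn}$ for a constant $C$, and put $b_n=a_n-a_n(B)$. For $n>2N$ let $\gamma_n$ be the least $\gamma\ge0$ such that $b_m\le m^\gamma$ for $N<m\le2\sqrt n$, and set
$$X_n=\sum_{\substack{km=n\\k\ge2,\ m>2\sqrt n}}a_kb_m,\qquad Y_n=2^{68(\log n)^4}n^{\gamma_n}W_n.$$
Assume that
\begin{enumerate}[\rm(i)]
\item $b_n\ge0$ for all $n$, $b_n=0$ for $n\le N$, and $b_n>0$ for $n>2N$;
\item $X_n\le b_n/4$ and $Y_n\le b_n/4$ for every composite $n>2N$.
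\end{enumerate}
Then there are $2^{\aleph_0}$ groups $\Delta=B\times\Lambda$ in $\mathcal X$, with pairwise non-commensurable profinite completions, such that $a_n(\Delta)=a_n$ for all $n$. Each $\widehat\Lambda$ is a product of members of $\mathcal S$ of order greater than $N!$, in which $A_m$ occurs at most $b_m/m$ times and $\SL_r(2)$ at most once.
\end{prop}
\begin{proof}
Let $\Omega$ be any set of even integers $r$ with $2^r-1>N!$. We define integers $f(m)$, for $m>N$, with $0\le mf(m)\le b_m$, in such a way that
$$G_n=B\times\prod_{r\in\Omega,\ 2^r-1\le n}\SL_r(2)\times\prod_{N<m\le n}A_m^{f(m)}$$
satisfies $a_k(G_n)=a_k$ for all $k\le n$. By (i) this holds for $G_N=B$.

Let $n>N$ and assume that $G_{n-1}$ has been defined. Proposition \ref{prop:error} shows that $a_n(G_{n-1})-a_n(B)$ is zero if $n$ is prime or $n\le2N$, and lies between $0$ and $X_n+Y_n$ otherwise. In either case
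$$0\le a_n(G_{n-1})-a_n(B)\le b_n/2.$$
If $n=2^r-1$ with $r\in\Omega$, put $G^*=G_{n-1}\times\SL_r(2)$. Here $n$ is composite and greater than $2N$, so $a_n(\SL_r(2))\le Y_n\le b_n/4$ by Lemma \ref{lem:count}. For any other $n$ put $G^*=G_{n-1}$. By Lemma \ref{lem:dial} we have $a_k(G^*)=a_k$ for $k<n$, and
$$b_n/4\le a_n-a_n(G^*)\le b_n.$$
Since $G^*$ has infinite abelianization, Lemma \ref{lem:cong} implies that
$$f(n)=\frac{a_n-a_n(G^*)}{n}$$
is an integer. It satisfies $0\le nf(n)\le b_n$, and it is positive if $n>2N$. As $a_n(A_n)=n$, Lemma \ref{lem:dial} shows that $G_n=G^*\times A_n^{f(n)}$ has the required property.

We have $f(m)\le m^{Cm}\le|A_m|^{2C}$. So Theorem \ref{th:KN} provides a finitely generated residually finite group $\Lambda$ with
$$\widehat\Lambda\cong\prod_{r\in\Omega}\SL_r(2)\times\prod_{m>N}A_m^{f(m)}.$$
Then $\Delta_\Omega=B\times\Lambda$ belongs to $\mathcal X$. An open subgroup of index $k\le n$ in $\widehat B\times\widehat\Lambda$ contains every simple factor of degree greater than $n$, and hence their Cartesian product. Therefore $a_k(\Delta_\Omega)=a_k(G_n)=a_k$ for all $k\le n$ and all $n\ge N$.

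Finally, an open subgroup $U$ of $\widehat\Delta_\Omega$ is the direct product of a virtually procyclic group and all but finitely many of the simple factors. So the set of the integers $r$ for which $\SL_r(2)$ is a continuous image of $U$ differs from $\Omega$ by a finite set. It remains to let $\Omega$ run over $2^{\aleph_0}$ sets, any two of which have infinite symmetric difference.
\end{proof}

\section{Free groups and related groups}

Let $\alt_n(\Gamma)$ be the number of subgroups of index $n$ in $\Gamma$ on whose cosets $\Gamma$ induces $A_n$ or $\Sym(n)$. By Dixon's theorem \cite{dixon}, for $d\ge2$ and $n$ large,
\begin{equation}\label{eq:dixon}
\alt_n(F_d)\ge(n!)^{d-1}.
\end{equation}
We need a similar bound for groups of deficiency at least $2$. The proof begins with the rewriting used by Baumslag and Pride \cite{BP} and by St\"ohr \cite{stohr}.

\begin{lemma}\label{lem:def}
If $\Gamma$ is finitely presented of deficiency at least $2$, then there is $\epsilon>0$ such that $\alt_n(\Gamma)\ge n^{\epsilon n}$ for all large $n$.
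\end{lemma}
\begin{proof}
Write $\Gamma=\langle t,x_1,\dots,x_e\mid r_1,\dots,r_s\rangle$ with $s<e$. Since $\Gamma$ maps onto $\Z$, after a change of free generators we may assume that $t$ has exponent sum zero in every relator. So each $r_j$ is a word in the elements $x_{i,\nu}=t^{-\nu}x_it^\nu$. Let $\rho_{ji}\in\F_2[z^{\pm1}]$ be the Laurent polynomial in which the coefficient of $z^\nu$ is the exponent sum of $x_{i,\nu}$ in $r_j$. As $s<e$ and $\F_2[z^{\pm1}]$ is a principal ideal domain, it contains elements $p_i,q_i$ with
$$\sum_i\rho_{ji}p_i=0\quad\text{for all }j,\qquad\sum_iq_ip_i=1.$$
Choose $D\ge1$ such that $|\nu|\le D$ for every $x_{i,\nu}$ occurring in a relator and every $z^\nu$ occurring in some $p_i$ or $q_i$. Put $c=4D+1$.

Let $n$ be large and let $\tau$ be the permutation $y\mapsto y+1$ of $\Z/n\Z$. Let $\sigma$ be an involution whose moved points are at distance at least $c$ from one another along this cycle. The conjugates $\sigma_\nu=\tau^{-\nu}\sigma\tau^\nu$ with $|\nu|\le2D$ have disjoint supports, so they commute. For $p=\sum_{|\nu|\le2D}\eta_\nu z^\nu$ we write $\sigma^p=\prod_\nu\sigma_\nu^{\eta_\nu}$. The assignment $t\mapsto\tau$, $x_i\mapsto\sigma^{p_i}$ sends $x_{i,\nu}$ to $\sigma^{z^\nu p_i}$ for $|\nu|\le D$, and so it sends $r_j$ to $\sigma^{\sum_i\rho_{ji}p_i}=1$. Thus it defines an action of $\Gamma$. Since $\sum_iq_ip_i=1$, some element of $\Gamma$, independent of $\sigma$, acts as $\sigma$. Different involutions give different stabilizers of $0$, because the identity is the only permutation that fixes $0$ and commutes with $\tau$.

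Put $v=\lfloor n/(8c)\rfloor$ and $h=(2v+3)c+1$, so that $2h<n$. Let $\sigma$ exchange $0$ with $c$ and $(2v+2)c$ with $h$, and let it pair the points $2c,3c,\dots,(v+1)c$ with the points $(v+2)c,\dots,(2v+1)c$ in any of the $v!$ possible ways. The supports of $\sigma$ and $\sigma_h$ meet only in $h$. Hence their commutator is a $3$-cycle on $\{h-c-1,h,h+c\}$. Since $c$ and $c+1$ are coprime, the conjugates of this $3$-cycle under $\langle\tau\rangle$ generate a transitive group, and a transitive group generated by $3$-cycles is alternating. Therefore $\alt_n(\Gamma)\ge v!\ge n^{n/(9c)}$ for large $n$.
\end{proof}

\begin{prop}\label{prop:fast}
Let $\Gamma$ be a $d$-generated group with infinite abelianization, and suppose that $\alt_n(\Gamma)\ge n^{\epsilon n}$ for some $\epsilon>0$ and all large $n$. Assume that one of the following holds:
\begin{enumerate}[\rm(a)]
\item every subgroup of finite index $m$ in $\Gamma$ maps onto $\Z^{m+1}$;
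\item there is $\beta<2\epsilon$ such that $a_m(\Gamma)\le m^{\beta m}$ for all large $m$.
\end{enumerate}
Then $\Gamma$ is isospectral to $2^{\aleph_0}$ groups in $\mathcal X$ whose profinite completions are $(d+1)$-generated and pairwise non-commensurable.
\end{prop}
\begin{proof}
Let $N\ge2d/\epsilon$ be large. Fix an epimorphism $\chi:\Gamma\to\Z$, let $M_0$ be the intersection of the subgroups of index at most $N$ in $\Gamma$, and set
$$M=M_0\cap\ker\chi,\qquad B=\Gamma/M.$$
Then $B$ maps onto $\Z$, and it is an extension of a cyclic group by $\Gamma/M_0$, which embeds in a finite direct power of $\Sym(N)$. So the non-abelian composition factors of the finite images of $B$ have order at most $N!$.

We apply Proposition \ref{prop:main} to $a_n=a_n(\Gamma)$, which is admissible by Lemma \ref{lem:cong} and satisfies \eqref{eq:trivial}. Here $b_n$ counts the subgroups of index $n$ in $\Gamma$ that do not contain $M$. Hence $b_n=0$ for $n\le N$, while
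$$b_n\ge\alt_n(\Gamma)\ge n^{\epsilon n}\qquad\text{for }n>N.$$
This gives (i). Let $n>2N$. Each estimate below holds once $n$ exceeds a bound that does not depend on $N$, and so for all $n>2N$ when $N$ is large.

By \eqref{eq:trivial} we have $\gamma_n\le2d\sqrt n$. If $kl=n$ and $l>N$, then $a_k(B)w(k,l)\le k^{dk}l^{dk}\le n^{dn/N}\le n^{\epsilon n/2}$. Therefore
$$Y_n\le2^{68(\log n)^4}n^{2d\sqrt n+\epsilon n/2}\le n^{\epsilon n}/4\le b_n/4.$$

The sum $X_n$ has fewer than $n$ terms, so it is enough to show that each term $a_kb_m$ is at most $b_n/(4n)$. We may assume $m>N$. Note that $a_k\le n^{d\sqrt n}$, since $k<\sqrt n$. If (b) holds, then $a_kb_m\le n^{d\sqrt n+\beta n/2}\le n^{\epsilon n}/(4n)$. Assume that (a) holds. If $m\le n^{2/3}$, then $a_kb_m\le n^{2dn^{2/3}}\le n^{\epsilon n}/(4n)$. Let $m>n^{2/3}$. Each of the subgroups counted by $b_m$ has at least $k^m\ge2^m$ subgroups of index $k$, and none of these contains $M$. As a subgroup of index $n$ lies in at most $n^{\log n}$ subgroups, we get
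$$b_n\ge b_m\,2^{n^{2/3}}n^{-\log n}\ge4n\cdot n^{d\sqrt n}\,b_m\ge4n\,a_kb_m.$$
So (ii) holds and Proposition \ref{prop:main} applies.

It remains to bound the number of generators of $\widehat B\times\widehat\Lambda$. Clearly $d\ge2$. For a non-abelian finite simple group $S$, the power $S^f$ is $(d+1)$-generated whenever $f\le|S|^d/\log|S|$ \cite{MQR}. By \eqref{eq:trivial} the multiplicity of $A_m$ is at most $(m!)^{d-1}$, which satisfies this bound for $m>N$ when $N$ is large. Thus $\widehat B\times\widehat\Lambda$ is the product of the $(d+1)$-generated groups $\widehat B$, $\SL_r(2)$ and $A_m^{f(m)}$. No two of these have a common simple image, because the factors of $\widehat\Lambda$ have order greater than $N!$. By Goursat's lemma the product is $(d+1)$-generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
If $\Gamma$ has deficiency at least $2$, then by the Reidemeister--Schreier theorem a subgroup of index $m$ has deficiency at least $m+1$, and so it maps onto $\Z^{m+1}$. In view of Lemma \ref{lem:def}, case (a) of Proposition \ref{prop:fast} applies.

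Let $\Gamma$ be a non-abelian right-angled Artin group, and let $\alpha\ge2$ be the largest size of an independent set of vertices in its defining graph. Then $\Gamma$ maps onto $F_\alpha$, so $\alt_n(\Gamma)\ge(n!)^{\alpha-1}$ for large $n$ by \eqref{eq:dixon}. Baik, Petri and Raimbault \cite{BPR} proved that $\log a_n(\Gamma)/(n\log n)$ tends to $\alpha-1$. Hence case (b) applies with $\epsilon=\frac34(\alpha-1)$ and $\beta=\frac54(\alpha-1)$.
\end{proof}

\section{The subgroup zeta function of $\Z\wr\Z$}

In this section $\Gamma=\Z\wr\Z=R\rtimes\langle t\rangle$, where $R=\Z[t^{\pm1}]$. A subgroup $H$ of index $n$ determines a factorization $n=kl$, by $HR=R\langle t^k\rangle$ and $l=|R:H\cap R|$. The intersection $H\cap R$ is a module for $R_k=\Z[t^{\pm k}]$. Each $R_k$-submodule of index $l$ in $R$ comes in this way from exactly $l$ subgroups $H$ with $HR=R\langle t^k\rangle$.

Define $\lambda(n)=\max\{k\log l\mid kl=n\}$. Clearly $\lambda(n)\le n$ and
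\begin{equation}\label{eq:lambda1}
\lambda(km)\ge k\lambda(m).
\end{equation}
The function $(\log x)/x$ decreases for $x\ge3$ and has the same value at $2$ and $4$. It follows that for $n>1$ the maximum is attained at a prime $l$. It also follows, by taking a divisor $l$ with $2\le l\le\sqrt n$, that
\begin{equation}\label{eq:lambda2}
\lambda(n)\ge\tfrac12\sqrt n\log n\qquad\text{for composite }n\ge16.
\end{equation}

\begin{lemma}\label{lem:upper}
For every $n$ we have $\log a_n(\Gamma)\le\lambda(n)+5(\log n)^2$.
\end{lemma}
\begin{proof}
The $R_k$-module $R$ is free of rank $k$. Suppose that an $R_k$-module $M$ is generated by $y_1,\dots,y_e$ and that $M'$ is a submodule with $M/M'\cong R_k/\mathfrak m$, where $\mathfrak m$ is a maximal ideal. We can change the generators so that $y_2,\dots,y_e\in M'$, and then $M'=\mathfrak my_1+\sum_{i\ge2}R_ky_i$. Since $\mathfrak m$ is $2$-generated, $M'$ is $(e+1)$-generated. Moreover $R_k$ has at most $\nu$ maximal ideals of index $\nu$, so $M$ has at most $\nu^{e+1}$ maximal submodules of index $\nu$.

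A submodule of index $l$ in $R$ is reached by a chain of at most $\log l$ steps, in which each term is maximal in the previous one. The indices of the steps can be chosen in at most $l^{\log l}$ ways, and then the chain in at most $l^{k+1+\log l}$ ways. Hence, for $n\ge2$,
$$a_n(\Gamma)\le\sum_{kl=n}l^{k+2+2\log l}\le n^{3+2\log n}\,2^{\lambda(n)}\le2^{\lambda(n)+5(\log n)^2}.\qedhere$$
\end{proof}

Let $\Psi_N=\Phi_1\Phi_2\cdots\Phi_N$ be the product of the first $N$ cyclotomic polynomials, and let $J$ be the ideal of $R$ generated by $N!$ and $\Psi_N(t)$. As $\Psi_N$ is monic with constant term $\pm1$, the ring $R/J$ is finite. So $B=\Gamma/J$ is virtually cyclic and maps onto $\Z$. The difference $b_n=a_n(\Gamma)-a_n(B)$ counts the subgroups of index $n$ that do not contain $J$.

\begin{lemma}\label{lem:lower}
We have $b_n=0$ for $n\le N$, and $b_n\ge2^{\lambda(n)}/n$ for $n>2N$.
\end{lemma}
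\begin{proof}
Let $H$ have index $kl\le N$, with $k$ and $l$ as above. The group $R/(H\cap R)$ has order $l$, so it is annihilated by $N!$, and each of its elements is fixed by $t^{kj}$ for some $1\le j\le l$. Hence it is annihilated by $\Psi_l(t^k)$. The complex roots of this monic polynomial are simple, and they are roots of unity of order at most $kl$. So $\Psi_l(t^k)$ divides $\Psi_N(t)$, and $J\le H$.

Now let $n>2N$, and write $n=kp$ with $p$ prime and $\lambda(n)=k\log p$. Let $k=p^ak'$ with $p\nmid k'$, and choose $\xi\in\overline\F_p^{\,\times}$ of order $e=k'(p-1)$. Then $c=\xi^{k'}$ lies in $\F_p^\times$. As a root of $t^k-c=(t^{k'}-c)^{p^a}$, the element $\xi$ has multiplicity
$$p^a=k(p-1)/e\ge n/(2e)>N/e.$$
On the other hand, $\xi$ is a root of $\Phi_j$ modulo $p$ only for $j=ep^i$, and then its multiplicity is $\varphi(p^i)$. So its multiplicity as a root of $\Psi_N$ is $\sum_{ep^i\le N}\varphi(p^i)\le N/e$.

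It follows that $\Psi_N(t)$ has nonzero image in $V=\F_p[t^{\pm1}]/(t^k-c)$. This is a vector space of dimension $k$ on which $t^k$ acts as a scalar, and $p^{k-1}$ of its hyperplanes avoid that image. If $M\le R$ is the preimage of such a hyperplane, then $M\langle t^k\rangle$ is a subgroup of index $n$ that does not contain $J$. Hence $b_n\ge p^{k-1}\ge2^{\lambda(n)}/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wreath}]
We apply Proposition \ref{prop:main} to the admissible sequence $a_n=a_n(\Gamma)$, with $B$ as above and $N$ large. Condition (i) follows from Lemma \ref{lem:lower}. Let $n>2N$ be composite and write $\lambda=\lambda(n)$.

If $n=km$ with $k\ge2$ and $m>2\sqrt n\ge4$, then Lemma \ref{lem:upper} and \eqref{eq:lambda1} give $\log(a_ka_m)\le\lambda/m+\lambda/k+10(\log n)^2$. Therefore
$$X_n\le2^{3\lambda/4+11(\log n)^2}.$$

For $m>N$ we have $b_m\le2^{2m}$ by Lemma \ref{lem:upper}. Since $m/\log m$ is increasing in this range, $\gamma_n\le4\sqrt n/\log(2\sqrt n)$, and so $n^{\gamma_n}\le2^{8\sqrt n}$.

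Next let $n=kl$ with $l>N$. Then $a_k(B)\le a_k\le2^{\lambda/N+5(\log n)^2}$. If $l$ is composite, \eqref{eq:lambda1} and \eqref{eq:lambda2} give $\lambda\ge\frac12k\sqrt l\log l$. As $B$ is $2$-generated, for every such $l$, prime or not, we get $\log w(k,l)\le4\lambda/\sqrt N$. Hence
$$\log Y_n\le73(\log n)^4+8\sqrt n+5\lambda/\sqrt N.$$

By \eqref{eq:lambda2}, if $N$ is large then both $X_n$ and $Y_n$ are at most $2^\lambda/(4n)$, which is at most $b_n/4$ by Lemma \ref{lem:lower}. This proves (ii). The resulting groups map onto all alternating groups of large degree, so their profinite completions are not prosoluble, whereas $\widehat\Gamma$ is metabelian.
\end{proof}

\section{Prescribed subgroup growth}

Here no group is given in advance, and it is enough to take $B=\Z$.

\begin{proof}[Proof of Theorem \ref{th:growth}]
Put $F(n)=n^{g(n)}$ and let $N$ be large. Set $a_n=1=a_n(\Z)$ for $n\le N$. For $n>N$, choose $a_n$ recursively to be an integer nearest to $F(n)$ in the residue class modulo $n$ that makes $h_n$ in \eqref{eq:hall} an integer. Then $(a_n)$ is admissible, and for $n>N$ we have $|a_n-F(n)|\le n/2$ and
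$$F(n)/2\le b_n\le a_n\le2F(n).$$
In particular $a_n\le n^{Cn}$ for a constant $C$, and condition (i) of Proposition \ref{prop:main} holds.

Let $n>2N$. The function $g$ is nondecreasing, and
$$g(2\sqrt n)\le\Big(\frac{\log(2\sqrt n)}{\log n}\Big)^3g(n)\le\frac{g(n)}2.$$
Thus $a_k\le2k^{g(n)/2}$ for $2\le k\le2\sqrt n$, and so $\gamma_n\le g(n)/2+1$. All subgroups of $B$ are cyclic, so $W_n\le n$. Since $g(n)/(\log n)^3$ tends to infinity, for large $N$ we obtain
$$Y_n\le2^{68(\log n)^4}n^{g(n)/2+2}\le F(n)/8$$
and
$$X_n\le\sum_{k\ge2}4k^{g(n)/2}(n/k)^{g(n)}=4F(n)\sum_{k\ge2}k^{-g(n)/2}\le F(n)/8.$$
So (ii) holds, and Proposition \ref{prop:main} gives a group $\Delta\in\mathcal X$ with $a_n(\Delta)=a_n$ for all $n$.
\end{proof}

\end{document}
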